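\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathsf D}
\newcommand{\LL}{\mathcal L}
\newcommand{\FS}{\alpha_{\mathrm{FS}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\im}[1]{\int #1\,d\mu}

\begin{document}
\title{Caffarelli-Kohn-Nirenberg inequalities and nonlinear flows:\\ a parabolic proof of symmetry, stability and phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a complete parabolic proof of symmetry in the Caffarelli-Kohn-Nirenberg inequalities, up to and including the Felli-Schneider threshold. This threshold exactly delimits the range in which the R\'enyi entropy power is concave along the weighted fast diffusion flow. In the subcritical case, the flow and a truncated entropy give stability in the energy norm, with a closed-form constant and no condition on the tails. At the threshold the estimate becomes quartic, and we deduce that the phase transition to symmetry breaking is of second order.
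\end{abstract}

\noindent\emph{Keywords:} Interpolation; Caffarelli-Kohn-Nirenberg inequalities; fast diffusion; carr\'e du champ; entropy methods; symmetry breaking; stability; phase transition.

\smallskip\noindent\emph{AMS Subject Classification:} 26D10, 35K55, 35B06, 46E35.

\section{Introduction}

In dimension $d\ge2$, with the norms $\|f\|_{s,\gamma}^s=\int_{\R^d}|f|^s\,|x|^{-\gamma}dx$, the \emph{Caffarelli-Kohn-Nirenberg inequality} \cite{CKN}
\begin{equation}\label{CKN}\tag{CKN}
\|f\|_{2p,\gamma}\le C\,\|\nabla f\|_{2,\beta}^{\xi}\,\|f\|_{p+1,\gamma}^{1-\xi}
\end{equation}
holds if $\gamma<d$, $\gamma-2<\beta<\frac{d-2}d\,\gamma$ and $1<p\le p_\star:=\frac{d-\gamma}{d-\beta-2}$. The exponent $\xi$ is fixed by scaling, and $\xi=1$ in the critical case $p=p_\star$. As in \cite{DEL,DELM}, we write $f(x)=w(|x|^{\alpha-1}x)$ with $\alpha=1+\frac{\beta-\gamma}2$ and $n=\frac{d-\gamma}\alpha$. The admissible range becomes
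\begin{equation}\label{range}
d\ge2\,,\quad n>d\,,\quad\alpha>0\,,\quad1<p\le p_\star=\frac n{n-2}\,,
\end{equation}
which is assumed throughout. In spherical coordinates $(r,\omega)$, let
\[
d\mu=r^{n-1}dr\,d\omega\,,\quad\D w=\Big(\partial_rw,\frac{\nabla_\omega w}{\alpha\,r}\Big)\,,\quad\LL=\dv\D=\partial_r^2+\frac{n-1}r\,\partial_r+\frac{\Delta_\omega}{\alpha^2r^2}\,.
\]
Here $-\dv$ is the adjoint of $\D$ in $\mathrm L^2(d\mu)$, and from now on $\|\cdot\|_s$ is the norm of $\mathrm L^s(d\mu)$. We set
\[
m=\frac{p+1}{2\,p}\,,\quad q=\frac m{1-m}\ge n-1\,,\quad b=4\,\Big(1-\frac{n-1}q\Big)\,,\quad g=(1+r^2)^{-\frac1{p-1}}\,,\quad B=g^{2p}.
\]
Notice that $b=0$ only if $p=p_\star$. Let $\mathcal H$ be the set of nonnegative $w\in\mathrm L^{p+1}(d\mu)$ such that $\D w\in\mathrm L^2(d\mu)$ and $\|w\|_{2p}=\|g\|_{2p}$. On $\mathcal H$, consider the \emph{deficit} and the \emph{distance}
\begin{align*}
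\delta[w]&:=(p-1)^2\big(\|\D w\|_2^2-\|\D g\|_2^2\big)+b\,\big(\|w\|_{p+1}^{p+1}-\|g\|_{p+1}^{p+1}\big)\,,\\
\mathcal D[w]&:=(p-1)^2\,\|\D w-\D g\|_2^2+b\,\|w-g\|_{p+1}^{p+1}\,.
\end{align*}
We say that there is \emph{symmetry} if the radial function $g$ is optimal for \eqref{CKN}. By scaling, this means that $\delta\ge0$ on $\mathcal H$. Symmetry fails if $\alpha$ exceeds the \emph{Felli-Schneider threshold}
\[
\FS:=\sqrt{\frac{d-1}{n-1}}
\]
according to \cite{CW,FS,BDMN1}. It holds if $\alpha\le\FS$, as proved by J.~Dolbeault, M.J.~Esteban and M.~Loss \cite{DEL} for $p=p_\star$, and with M.~Muratori \cite{DELM} for $p<p_\star$.

These proofs are elliptic, but they are modelled on the \emph{weighted fast diffusion equation}
\begin{equation}\label{FD}
\partial_su=\tfrac1q\,\LL u^m=-\dv\big(u\,\D u^{m-1}\big)
\end{equation}
and on its version in self-similar variables,
\begin{equation}\label{FP}
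\partial_tv=-\dv\,(v\,\D Q)\,,\quad Q:=v^{m-1}-1-r^2\,.
\end{equation}
The corresponding \emph{carr\'e du champ} computation has remained formal, because of the singularity of the weights at the origin \cite{DEL2,DZ,BDNS2}. E.~Bou Dagher and J.~Dolbeault \cite{BD} point to this missing parabolic proof as one of the obstacles in the study of \eqref{CKN}, and turn to the sphere, where flows are smooth, to study first and second order phase transitions. Here we remove the obstacle and then use the flow to analyse the transition in \eqref{CKN} itself.

Let $\mathcal X$ be the set of functions $v$ such that $v/B$ and $B/v$ are bounded and $\im v=\im B$. Define
\[
\mathsf E[u]=\im{u^m}\,,\quad\mathcal I[v]=\im{v\,|\D Q|^2}\,,\quad\sigma=\frac2{n\,(1-m)}-1\,.
\]
The quantity $\mathsf E^\sigma$ is the \emph{R\'enyi entropy power} and $\mathcal I$ is the \emph{relative Fisher information}.

\begin{theorem}\label{Thm1}
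Under Condition \eqref{range}, the following properties are equivalent.
\begin{enumerate}
\item[\rm(i)] $\alpha\le\FS$.
\item[\rm(ii)] For any solution of \eqref{FP} with datum in $\mathcal X$, $t\mapsto e^{4t}\,\mathcal I[v(t)]$ is nonincreasing on $(0,\infty)$.
\item[\rm(iii)] For any solution of \eqref{FD} with datum in $\mathcal X$, $s\mapsto\mathsf E[u(s)]^\sigma$ is concave on $[0,\infty)$.
\item[\rm(iv)] $\delta\ge0$ on $\mathcal H$.
\end{enumerate}
\end{theorem}

The new implications are (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii). They give (iv) without any use of optimal functions. They also represent the deficit as an integral along the flow, from which we obtain our second result. Let $\lambda=(d-1)/\alpha^2$, so that $\alpha\le\FS$ means $\lambda\ge n-1$, and let
\[
\eta=\frac{(n-2)\,(\lambda-n+1)}{2\,(n-1)}\,,\qquad\vartheta_0=\frac1{d-1}-\frac1{n-1}\,.
\]

\begin{theorem}\label{Thm2}
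Assume \eqref{range} and $p<p_\star$.
\begin{enumerate}
\item[\rm(a)] If $\alpha<\FS$, then for any $w\in\mathcal H$,
\[
\delta[w]\ge\frac{\mathsf c}{\mathsf c+4\,(2p-1)\,q^2}\;\mathcal D[w]\,,
\]
where $\mathsf c:=\min\Big\{\eta,\big(\frac4{(n-1)\,b}+\frac1{(n-1)^2\,\varepsilon_0}\big)^{-1}\Big\}$ and $\varepsilon_0:=\min\{\vartheta_0,\eta/\lambda\}$.
\item[\rm(b)] If $\alpha=\FS$ and $p\le3$, there is a computable constant $\mathcal C=\mathcal C(d,n,p)>0$ such that $\delta[w]\ge\mathcal C\min\big\{\mathcal D[w],\mathcal D[w]^2\big\}$ for any $w\in\mathcal H$.
\end{enumerate}
\end{theorem}

The condition $p\le3$ always holds if $d\ge3$. The exponents of $\mathcal D$ near $g$ are optimal in both cases, and so is the linear rate at which the constant in (a) vanishes as $\alpha\to\FS$. As a consequence, the transition is of \emph{second order} in the sense of Ehrenfest used in \cite{BD}.

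\begin{corollary}\label{Cor}
Assume \eqref{range}, $p<p_\star$ and $p\le3$, and let $\tau=1-\FS^2/\alpha^2$. There is a constant $\mathcal C'=\mathcal C'(d,n,p)>0$ such that, for any $\tau>0$ small enough,
\[
-\frac{\tau^2}{4\,\mathcal C}\le\inf_{\mathcal H}\delta\le-\,\mathcal C'\,\tau^2\,.
\]
Moreover, any $w\in\mathcal H$ with $\delta[w]\le0$ satisfies $\mathcal D[w]\le\tau/\mathcal C$.
\end{corollary}

The results have two limitations. Theorem~\ref{Thm2} does not cover $p=p_\star$, where dilations produce a continuum of optimal functions. Its part (b) and Corollary~\ref{Cor} leave out the case $d=2$, $p>3$.

The proofs rest on two observations. First, the inequality $\lambda\ge n-1$ is also a regularity condition: it makes solutions H\"older continuous at the origin with every exponent below $1$, and this is enough to discard the boundary terms. Second, the dissipation of the deficit controls $\im{v^m\,r^{-2}\,|\D Q|^2}$. This quantity does not control $\mathcal I$ when $v$ has heavy tails, but it always controls the dissipation of an entropy in which $Q$ is truncated from below.

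Several ingredients are borrowed. The relation between fast diffusion and Gagliardo-Nirenberg inequalities is due to \cite{DD}. The algebra of Section~\ref{Sec:CDC} adapts the \emph{carr\'e du champ} method \cite{BE} as in \cite{CT,ST}, and the estimate on the sphere is a variant of those in \cite{DEL,DELM}. The improvement of regularity follows the perturbation scheme of L.~Caffarelli \cite{Caf}.

Stability in the energy norm goes back to \cite{BiE}. For \eqref{CKN} with $p=p_\star$, it is proved in \cite{WW} inside the symmetry range and in \cite{FP} at the threshold, where the quartic behaviour was found; see \cite{LW} for the dependence of the constants on the dimension. Constructive estimates without weights are obtained in \cite{BDNS1} by flows, under a condition on the tails, and in \cite{DEFFL} for Sobolev's inequality. For weighted flows, improved decay rates are derived in \cite{BDNS2}. To our knowledge, no constructive stability estimate valid for all functions was available for \eqref{CKN} with $p<p_\star$. Finally, symmetry for gradients in other Lebesgue spaces was recently obtained by rearrangement in \cite{FLZ}.

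\medskip Section~\ref{Sec:Prelim} contains the static computations. Section~\ref{Sec:Flow} deals with the regularity of the flow and proves Theorem~\ref{Thm1}. Stability is established in Section~\ref{Sec:Stab}, and the phase transition is studied in Section~\ref{Sec:PT}.

\section{Preliminary results}\label{Sec:Prelim}

We always associate $w$, $v$ and the \emph{pressure} $P$ by $v=w^{2p}$ and $P=v^{m-1}$, so that $v^m=P^{-q}=v\,P$. We write $\delta[v]$ for $\delta[w]$. The symbols $\nabla$, $\nabla^2$ and $\Delta$ refer to the sphere $S$ of dimension $k=d-1$ and radius $\alpha$. Thus $\D=(\partial_r,r^{-1}\nabla)$. The first positive eigenvalue of $-\Delta$ is $\lambda$, and the Ricci curvature of $S$ is $\varrho=\frac{k-1}k\,\lambda$.

\subsection{Entropy, Fisher information and deficit}

Let $\mathsf I[v]=\im{v\,|\D P|^2}=(p-1)^2\,\|\D w\|_2^2$, and define the \emph{relative entropy}
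\[
\mathcal F[v]=\im{\Big((1+r^2)\,(v-B)-\frac{v^m-B^m}m\Big)}\ge0\,.
\]
Let $v\in\mathcal X$ with $\mathsf I[v]<\infty$. Since $v\,\D P=-\D v^m/q$, an integration by parts gives $\im{v\,r\,\partial_rP}=\frac nq\,\mathsf E[v]$. Expanding $|\D Q|^2$, we find
\begin{equation}\label{deficit}
\delta[v]=\mathcal I[v]-4\,\mathcal F[v]\,.
\end{equation}
We also have $\mathsf I[B]=\frac{2n}q\,\mathsf E[B]$ and $b=\frac{2n}q\,(\sigma-1)$. Hence, on $\mathcal H$,
\begin{equation}\label{AMGM}
\frac{\delta[v]}{\mathsf I[B]}=\frac{\mathsf I[v]}{\mathsf I[B]}+(\sigma-1)\,\frac{\mathsf E[v]}{\mathsf E[B]}-\sigma\ge\sigma\Big(\frac{\mathsf I[v]\,\mathsf E[v]^{\sigma-1}}{\mathsf I[B]\,\mathsf E[B]^{\sigma-1}}\Big)^{1/\sigma}-\sigma\,.
\end{equation}
The right-hand side is invariant under mass preserving dilations, and a suitable dilation gives equality. This is why $\delta\ge0$ expresses the optimality of $g$ in \eqref{CKN}.

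Let $\mathcal X_0$ be the set of smooth $v\in\mathcal X$ that coincide with $B$ outside a compact subset of $\R^d\setminus\{0\}$.

\begin{lemma}\label{Lem:density}
The functions $w$ such that $w^{2p}\in\mathcal X_0$ are dense in $\mathcal H$ for the norm $\|\D w\|_2+\|w\|_{p+1}+\|w\|_{2p}$.
\end{lemma}
\begin{proof}
Since $n>2$ and $p\le p_\star$, truncation, cut-off and mollification provide nonnegative functions $\varphi_i\in C_c^\infty(\R^d\setminus\{0\})$ converging to a given $w\in\mathcal H$. Take cut-off functions $\zeta_i\in C_c^\infty(\R^d\setminus\{0\};[0,1])$ with $\zeta_i\,g\to g$. Then use $a_i\,\varphi_i+\big(1-(1-\frac1i)\,\zeta_i\big)\,g$, where $a_i\to1$ is determined by the mass constraint.
\end{proof}

\subsection{An estimate on the sphere}

Let $E=\nabla^2P-\frac1k\,\Delta P\,\mathrm{Id}$ be the traceless Hessian.

\begin{lemma}\label{Lem:sphere}
If $P$ is smooth and positive on $S$ and $0\le\vartheta\le1/k$, then
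\[
\int_SP^{-q}\Big(|E|^2+\vartheta\,\big((\Delta P)^2-\lambda\,|\nabla P|^2\big)\Big)\,d\omega\ge\frac{\vartheta\,q^2}{12}\int_SP^{-q-2}\,|\nabla P|^4\,d\omega\,.
\]
\end{lemma}
\begin{proof}
Write $\langle f\rangle=\int_SP^{-q}f\,d\omega$ and $z=|\nabla P|^2/P$. Let $Z$ be the traceless part of $\nabla P\otimes\nabla P/P$, so that $|Z|^2=\frac{k-1}k\,z^2$. The divergence of $P^{-q-1}\,|\nabla P|^2\,\nabla P$ has zero integral, that is,
\begin{equation}\label{N}
\big\langle\tfrac{k+2}k\,z\,\Delta P+2\,E:Z\big\rangle=(q+1)\,\langle z^2\rangle\,.
\end{equation}
If $k=1$, then $E=0$. Let $\psi$ be a function of $P$ such that $\psi'=P^{-q/2}P'$. By Wirtinger's inequality and \eqref{N},
\[
\lambda\,\langle P'^2\rangle\le\int_S\psi''^2\,d\omega=\big\langle(P''-\tfrac q2\,z)^2\big\rangle=\langle P''^2\rangle-\big(\tfrac{q\,(q+1)}3-\tfrac{q^2}4\big)\,\langle z^2\rangle\,,
\]
which proves the claim.

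If $k\ge2$, we multiply Bochner's identity
\[
\operatorname{div}_S\big(\Delta P\,\nabla P-\nabla^2P\,\nabla P\big)=(\Delta P)^2-|\nabla^2P|^2-\varrho\,|\nabla P|^2
\]
by $P^{-q}$ and integrate. Eliminating $\langle z\,\Delta P\rangle$ with \eqref{N}, we get
\[
\tfrac{k-1}k\,\big\langle(\Delta P)^2-\lambda\,|\nabla P|^2\big\rangle=\big\langle|E|^2-\tfrac{3\,k\,q}{k+2}\,E:Z+\tfrac{k\,q\,(q+1)}{k+2}\,|Z|^2\big\rangle\,.
\]
Set $\vartheta'=\frac{k\,\vartheta}{k-1}$, so that $\frac{\vartheta'}{1+\vartheta'}\le\frac1k$. After completing the square in $E$, we see that the left-hand side in the lemma is at least
\[
\vartheta'\,\frac{k\,q}{k+2}\,\Big(q+1-\frac{9\,q}{4\,(k+2)}\Big)\,\langle|Z|^2\rangle\ge\frac{\vartheta\,q^2}8\,\langle z^2\rangle\,.\qedhere
\]
\end{proof}

\subsection{The carr\'e du champ}\label{Sec:CDC}

In order to treat \eqref{FD} and \eqref{FP} together, let $Q=P-\kappa\,(1+r^2)$ with $\kappa\in\{0,1\}$. Define
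\[
\Gamma_2(Q)=\tfrac12\,\LL|\D Q|^2-\D Q\cdot\D\LL Q\,,\qquad\mathsf K[Q]=\Gamma_2(Q)-(1-m)\,(\LL Q)^2\,.
\]

\begin{lemma}\label{Lem:pointwise}
A smooth positive solution of $\partial_tv=-\dv(v\,X)$ with $X=\D Q$ satisfies, for $r>0$,
\[
\partial_t\big(v\,|X|^2\big)=\dv\mathcal J-4\,\kappa\,v\,|X|^2-\tfrac2q\,v^m\,\mathsf K[Q]\,,
\]
where $\mathcal J=-\,v\,|X|^2X+\frac1q\,v^m\big(\D|X|^2-2\,(1-m)\,\LL Q\;X\big)$.
\end{lemma}
\begin{proof}
We have $\partial_tQ=(1-m)\,P\,\LL Q-\D P\cdot X$. In the metric of the cone over $S$, the Hessian of $r^2$ is twice the identity. Hence
\[
2\,X\cdot\D(\D P\cdot X)=4\,\kappa\,|X|^2+(X+\D P)\cdot\D|X|^2\,,
\]
and therefore
\[
\partial_t\big(v\,|X|^2\big)+\dv\big(v\,|X|^2X\big)=2\,(1-m)\,v\,X\cdot\D(P\,\LL Q)-4\,\kappa\,v\,|X|^2-v\,\D P\cdot\D|X|^2\,.
\]
Using $v\,\D P=-\D v^m/q$ and $(1-m)\,(1+1/q)=1/q$, we can write
\begin{align*}
-\,v\,\D P\cdot\D|X|^2&=\tfrac1q\,\dv\big(v^m\,\D|X|^2\big)-\tfrac2q\,v^m\big(\Gamma_2(Q)+X\cdot\D\LL Q\big)\,,\\
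2\,(1-m)\,v\,X\cdot\D(P\,\LL Q)&=\tfrac2q\,v^m\,X\cdot\D\LL Q+\tfrac{2\,(1-m)}q\,\Big(v^m\,(\LL Q)^2-\dv\big(v^m\,\LL Q\;X\big)\Big)\,.
\end{align*}
The result follows by addition.
\end{proof}

Next, let
\[
\mathsf a=\partial_r^2Q\,,\quad\mathsf h=\frac{\Delta Q}{r^2}\,,\quad\mathsf t=\frac{\partial_rQ}r+\frac{\mathsf h}{n-1}\,,
\]
so that $\LL Q=\mathsf a+(n-1)\,\mathsf t$. Consider $\mathsf K_0:=\mathsf a^2+(n-1)\,\mathsf t^2-(1-m)\,(\LL Q)^2$. The Cauchy-Schwarz inequality and a minimization in $\mathsf a$ give, respectively,
\begin{equation}\label{K0}
\mathsf K_0\ge\big(\tfrac1n-1+m\big)\,(\LL Q)^2\quad\mbox{and}\quad\mathsf K_0\ge\tfrac{(n-1)\,b}4\,\mathsf t^2\,.
\end{equation}

\begin{lemma}\label{Lem:K}
For any $r>0$ and $\varepsilon\in[0,\vartheta_0]$,
\[
\int_Sv^m\,\mathsf K[Q]\,d\omega\ge\int_Sv^m\Big(\mathsf K_0+\varepsilon\,\mathsf h^2+(2\,\eta-\varepsilon\,\lambda)\,\frac{|\nabla P|^2}{r^4}+(\vartheta_0-\varepsilon)\,\frac{q^2}{12}\,\frac{|\nabla P|^4}{r^4\,P^2}\Big)\,d\omega\,.
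\]
\end{lemma}
\begin{proof}
On the cone over $S$, equipped with the weight $r^{n-d}$, Bochner's formula reads
\[
\Gamma_2(Q)=\mathsf a^2+2\,\Big|\partial_r\frac{\nabla Q}r\Big|^2+\Big|\frac{\nabla^2Q}{r^2}+\frac{\partial_rQ}r\,\mathrm{Id}\Big|^2+(n-d)\,\frac{(\partial_rQ)^2}{r^2}+(\varrho-n+2)\,\frac{|\nabla Q|^2}{r^4}\,,
\]
where $\partial_r$ acts on the components in a fixed frame of $S$. We drop the second term and use $\nabla Q=\nabla P$ to get
\[
\mathsf K[Q]\ge\mathsf K_0+r^{-4}\Big(|E|^2+\vartheta_0\,(\Delta P)^2+(\varrho-n+2)\,|\nabla P|^2\Big)\,.
\]
It remains to apply Lemma~\ref{Lem:sphere} with $\vartheta=\vartheta_0-\varepsilon$ and to observe that $\vartheta_0\,\lambda+\varrho-n+2=2\,\eta$.
\end{proof}

\subsection{Symmetry breaking}

Let $\nu>0$ be the root of $\nu\,(\nu+n-2)=\lambda$, and let $\varphi=r^\nu\,\omega_1$. Then $\LL\varphi=0$, and $\nu\ge1$ if and only if $\alpha\le\FS$. The following computation is the linear instability of \cite{FS,BDMN1}.

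\begin{lemma}\label{Lem:lin}
Assume that $\nu<2$. Let $v_\epsilon\in\mathcal X$ have pressure $a_\epsilon+r^2+\epsilon\,\varphi$, with $a_\epsilon$ fixed by the mass constraint. As $\epsilon\to0$,
\[
\delta[v_\epsilon]=\Big(1-\frac1\nu\Big)\,\epsilon^2\im{B\,|\D\varphi|^2}+O(\epsilon^4)\,.
\]
\end{lemma}
\begin{proof}
The functions $a_\epsilon$, $\mathcal I[v_\epsilon]$ and $\mathcal F[v_\epsilon]$ are smooth and even in $\epsilon$. The coefficients of $\epsilon^2$ in $\mathcal I$ and $\mathcal F$ are $\im{B\,|\D\varphi|^2}$ and $\frac1{2\,(1-m)}\im{B^{2-m}\,\varphi^2}$. We conclude with \eqref{deficit} and the identity $-\dv(B\,\D\varphi)=\frac{2\,\nu}{1-m}\,B^{2-m}\,\varphi$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm1}, part 1/2.} If $\alpha>\FS$, then $\nu<1$ and $\delta[v_\epsilon]<0$ for small $\epsilon\neq0$. Hence (iv) implies (i).\hfill$\square$

\section{Regularity and entropy estimates along the flow}\label{Sec:Flow}

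\subsection{Solutions and barriers}

Weak solutions are required to have their $\D$-gradient in $\mathrm L^2_{\rm loc}(ds\,d\mu)$, and test functions need not vanish at the origin. Let $\mathsf C_\rho=(-\rho^2,0]\times\{r<\rho\}$. We rely on three known facts.
\begin{enumerate}
\item[(F1)] For any bounded nonnegative datum, \eqref{FD} has a unique bounded weak solution in $C([0,\infty);\mathrm L^1_{\rm loc}(d\mu))$, with the gradient condition imposed on $u^m$. The flow preserves order and is a contraction in $\mathrm L^1(d\mu)$. See \cite{BDMN2}.
\item[(F2)] Let $K^{-1}\le a\le K$ be measurable and $\rho<1$. Any weak solution of $\partial_sz=\dv(a\,\D z)$ in $\mathsf C_1$ satisfies $\|z\|_{C^{\theta_0}(\mathsf C_\rho)}\le C\,\|z\|_{\mathrm L^2(\mathsf C_1)}$. Here $\theta_0>0$ and $C$ depend only on $K$, $\rho$, $d$, $n$ and $\alpha$. This is the De~Giorgi-Nash-Moser theorem \cite{Sturm} for the measure $\mu$, which is doubling and supports a Poincar\'e inequality \cite{HKM}.
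\item[(F3)] Away from the origin, a bounded weak solution of $\partial_sz=\dv(a(z)\,\D z)$, with $a$ smooth and bounded from below by a positive constant, is smooth. Its derivatives satisfy interior estimates, which hold up to the initial time where the datum is smooth \cite{LSU}.
\end{enumerate}
With $\varkappa=2-n\,(1-m)$, Equations \eqref{FD} and \eqref{FP} are related by
\begin{equation}\label{change}
v(t,x)=R^n\,u(s,R\,x)\,,\quad R=e^{2t}\,,\quad R^\varkappa=1+2\,\varkappa\,s\,.
\end{equation}
A pressure $P=a_0(t)+a_1(t)\,r^2$ gives a solution of \eqref{FP} if
\[
a_1'=-\,2\,\varkappa\,a_1\,(a_1-1)\,,\qquad a_0'=2\,n\,(1-m)\,(a_1-1)\,a_0\,.
\]
For positive data, $a_1$ converges to $1$ monotonically and exponentially fast, and $a_0$ has a positive limit. By comparison, any solution with datum in $\mathcal X$ satisfies
\begin{equation}\label{sandwich}
C^{-1}\,(1+r^2)\le P(t,x)\le C\,(1+r^2)\quad\forall\,t\ge0\,.
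\end{equation}

\subsection{Behaviour at the origin and at infinity}

\begin{lemma}\label{Lem:heat}
Assume that $\alpha\le\FS$ and let $a\in[K^{-1},K]$ be a constant. If $z$ is a weak solution of $\partial_sz=a\,\LL z$ with $\osc_{\mathsf C_1}z\le1$, then $\osc_{\mathsf C_\rho}z\le C\rho$ for any $\rho\le1/4$, where $C=C(K,d,n,\alpha)$.
\end{lemma}
\begin{proof}
We may assume that $|z|\le1$. The energy estimates bound $\partial_sz$ in $\mathrm L^2(\mathsf C_{3/4})$. Difference quotients in time are again solutions, so (F2) gives $|\partial_sz|+|\LL z|\le C$ on $\mathsf C_{1/2}$.

Fix $s$ and let $\bar z(r)$ be the spherical mean of $z$. It is bounded and $|(r^{n-1}\,\bar z')'|\le C\,r^{n-1}$, so that $|\bar z'|\le C\,r$. Let $y(r)=\|z-\bar z\|_{\mathrm L^2(S)}$. Wherever $y>0$, Poincar\'e's inequality on $S$ and $\lambda\ge n-1$ give
\[
\mathcal My:=y''+\frac{n-1}r\,y'-\frac{n-1}{r^2}\,y\ge-\,C\,.
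\]
For any $\epsilon>0$, the function $Y=A\,(r-r^2)+\epsilon\,r^{2-n}$ satisfies $\mathcal MY\le-\,(n+1)\,A$ and blows up at $r=0$. Take $A$ large, independently of $\epsilon$. Then $y\le Y$ at $r=1/2$, and $y-Y$ cannot have a positive interior maximum. Letting $\epsilon\to0$, we obtain $y\le A\,r$.

Altogether, the quadratic mean of $z-z(0,0)$ on $\mathsf C_{2\rho}$ is at most $C\rho$. The rescaled form of (F2) concludes the proof.
\end{proof}

\begin{proposition}\label{Prop:reg}
Let $v$ solve \eqref{FP} with datum $v_0\in\mathcal X$. Let $J$ be a compact subinterval of $(0,\infty)$, or of $[0,\infty)$ if $v_0\in\mathcal X_0$. Then $P$ is smooth on $J\times(\R^d\setminus\{0\})$. There is some $\theta\in(0,1)$ such that, for $t\in J$ and $i+|\ell|\ge1$,
\[
|\partial_t^i\,\partial_x^\ell P|\le C\,r^{\theta-2i-|\ell|}\quad\mbox{if}\quad r\le1\,,\qquad|\partial_t^i\,\partial_x^\ell P|\le C\,r^{2-|\ell|}\quad\mbox{if}\quad r\ge1\,.
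\]
If $\alpha\le\FS$, any $\theta\in(0,1)$ can be chosen. The same statement holds for \eqref{FD}.
\end{proposition}
\begin{proof}
By \eqref{change}, it is enough to consider $u$. It solves $\partial_su=\dv(a\,\D u)$ with $a=(1-m)\,u^{m-1}$. If $v_0\in\mathcal X_0$, then near the origin and near infinity we extend $u$ to small negative times by the solution which corresponds to $v=B$. The extension is a weak solution in these two regions, so $s=0$ is an interior time there. On the remaining annulus, the datum is smooth and (F3) applies up to $s=0$.

\smallskip\noindent\emph{Step 1: infinity.} For $\rho\ge1$, the function $\rho^{2/(1-m)}\,u(s,\rho\,x)$ also solves \eqref{FD}. By \eqref{sandwich}, it lies between two positive constants on $\{1/2<r<2\}$, uniformly in $\rho$. The estimates for $r\ge1$ follow from (F3).

\smallskip\noindent\emph{Step 2: oscillation at the origin.} Near the origin, \eqref{sandwich} gives $K^{-1}\le a\le K$. By (F2), $u$ and $a$ are H\"older continuous. Hence, for some $\theta>0$ and uniformly in $s\in J$,
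\begin{equation}\label{osc}
\osc_{(s,0)+\mathsf C_\rho}u\le C\,\rho^\theta\quad\mbox{for $\rho$ small}\,.
\end{equation}
Now assume that $\alpha\le\FS$ and let $\theta\in(0,1)$ be arbitrary. Fix $\rho_1\le1/4$ such that $C\rho_1<\rho_1^\theta$, with $C$ as in Lemma~\ref{Lem:heat}. We claim that there is some $\epsilon>0$ such that any weak solution of $\partial_sz=\dv(\tilde a\,\D z)$, with $K^{-1}\le\tilde a\le K$ and $\osc_{\mathsf C_1}\tilde a\le\epsilon$, satisfies
\[
\osc_{\mathsf C_{\rho_1}}z\le\rho_1^\theta\,\osc_{\mathsf C_1}z\,.
\]
Otherwise there are counterexamples $z_i$ with $z_i(0,0)=0$, $\osc_{\mathsf C_1}z_i=1$ and $\osc_{\mathsf C_1}\tilde a_i\to0$. By (F2) and the energy estimate, a subsequence converges uniformly on each $\mathsf C_\rho$, $\rho<1$, with weakly converging gradients. The limit solves an equation with a constant coefficient and has oscillation at least $\rho_1^\theta$ on $\mathsf C_{\rho_1}$. This contradicts Lemma~\ref{Lem:heat}.

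Since $a$ is continuous, the claim applies to $u$, after rescaling, on all sufficiently small cylinders centred at the origin. Iterating it proves \eqref{osc} for the chosen $\theta$.

\smallskip\noindent\emph{Step 3: derivatives at the origin.} For $\rho$ small, let
\[
z(s',x)=\rho^{-\theta}\big(u(s+\rho^2s',\rho\,x)-u(s,0)\big)\,.
\]
By \eqref{osc}, $z$ is bounded on $(-1,0]\times\{1/2<r<2\}$. It solves an equation as in (F3), with bounds on the coefficient and its derivatives that are uniform in $\rho$ and $s$. Hence all derivatives of $z$ at $s'=0$, $r=1$ are uniformly bounded, which gives the estimates for $r\le1$.
\end{proof}

\subsection{Entropy identities}

\begin{lemma}\label{Lem:F}
For any $\alpha>0$ and any datum in $\mathcal X$, both flows preserve the mass and, for positive times,
\[
\frac d{dt}\,\mathcal F[v]=-\,\mathcal I[v]\,,\qquad\frac d{ds}\,\mathsf E[u]=m\,\mathsf I[u]\,,\qquad\mathsf I[u]=\frac1q\im{u^m\,\LL u^{m-1}}\,.
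\]
As $t\to\infty$, $\mathcal F[v(t)]\to0$, and $\mathsf E[v(t_i)]\to\mathsf E[B]$ along a sequence $t_i\to\infty$. If the datum is in $\mathcal X_0$, then $\mathcal I[v(t)]$ and $\mathsf I[u(s)]$ are continuous up to the initial time.
\end{lemma}
\begin{proof}
By Proposition~\ref{Prop:reg}, the boundary terms in these integrations by parts are $O(r^{n-2+\theta})$ at the origin and $O(r^{n-2q})$ at infinity. They vanish because $n>2$ and $2\,q\ge2\,n-2>n$. Differentiation under the integral sign and continuity follow by dominated convergence.

Since $\int_0^\infty\mathcal I\,dt<\infty$, we have $\mathcal I[v(t_i)]\to0$ along some sequence $t_i\to\infty$. By \eqref{sandwich}, $Q(t_i)$ is locally bounded and $\D Q(t_i)\to0$ in $\mathrm L^2_{\rm loc}$. Along a subsequence, $Q(t_i)$ therefore converges a.e.\ to a constant, which is $0$ by conservation of mass. We conclude by dominated convergence and the monotonicity of $\mathcal F$.
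\end{proof}

\begin{proposition}\label{Prop:I}
Assume that $\alpha\le\FS$ and let $\mathcal R[v]=\im{v^m\,\mathsf K[Q]}$. For any datum in $\mathcal X$ and positive times,
\begin{equation}\label{dI}
\frac d{dt}\,\mathcal I[v]=-\,4\,\mathcal I[v]-\frac2q\,\mathcal R[v]\,,\qquad\frac d{ds}\,\mathsf I[u]=-\,\frac2q\im{u^m\,\mathsf K[u^{m-1}]}\,.
\end{equation}
Moreover $\mathcal R\ge0$ and, if $v_0\in\mathcal X_0$,
\begin{equation}\label{repr}
\delta[v_0]=\frac2q\int_0^\infty\mathcal R[v(t)]\,dt\,.
\end{equation}
\end{proposition}
\begin{proof}
Since $n>2$, Proposition~\ref{Prop:reg} holds for some $\theta>2-n/2$. We integrate the identity of Lemma~\ref{Lem:pointwise} over annuli. Near the origin, all its terms are $O(r^{2\theta-4})$, hence $\mu$-integrable, and the flux of $\mathcal J$ is $O(r^{n-4+2\theta})$, which tends to $0$. Near infinity, the terms are $O(r^{-2q})$ and the flux is $O(r^{n-2q})$. This proves \eqref{dI}.

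Lemma~\ref{Lem:K} with $\varepsilon=0$ and \eqref{K0} give $\mathcal R\ge0$. Hence $\mathcal I\to0$. By \eqref{deficit} and Lemma~\ref{Lem:F}, $\delta[v(t)]\to0$ and $\frac d{dt}\,\delta[v]=-\frac2q\,\mathcal R[v]$, which proves \eqref{repr}.
\end{proof}

\subsection{Consequences for the main results}

\noindent{\bf Proof of Theorem~\ref{Thm1}, part 2/2.} Assume (i). Then (ii) follows from Proposition~\ref{Prop:I}. Along \eqref{FD}, we combine \eqref{dI}, Lemma~\ref{Lem:K}, \eqref{K0} and the Cauchy-Schwarz inequality $q^2\,\mathsf I^2\le\mathsf E\im{u^m\,(\LL u^{m-1})^2}$ to get
\[
\mathsf E''=m\,\mathsf I'\le-\,2\,m\,q\,\big(\tfrac1n-1+m\big)\,\frac{\mathsf I^2}{\mathsf E}=-\,(\sigma-1)\,\frac{\mathsf E'^2}{\mathsf E}\,.
\]
Since $\mathsf E$ is continuous at $s=0$, this is (iii).

Assume (ii) and let $v_0\in\mathcal X_0$. By Lemma~\ref{Lem:F}, $\mathcal F[v_0]=\int_0^\infty\mathcal I\,dt\le\frac14\,\mathcal I[v_0]$, that is, $\delta[v_0]\ge0$. Lemma~\ref{Lem:density} gives (iv).

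Assume (iii) and let $v_0\in\mathcal X_0$. By \eqref{change}, $\mathsf E[u(s)]^\sigma=(1+2\,\varkappa\,s)\,\mathsf E[v(t)]^\sigma$. By Lemma~\ref{Lem:F}, this concave function has the same slope at infinity as the affine function obtained for $v_0=B$. Its initial slope is at least as large, which means that
\[
\mathsf I[v_0]\,\mathsf E[v_0]^{\sigma-1}\ge\mathsf I[B]\,\mathsf E[B]^{\sigma-1}\,.
\]
Then (iv) follows from \eqref{AMGM} and Lemma~\ref{Lem:density}.\hfill$\square$

\section{Stability}\label{Sec:Stab}

In this section $p<p_\star$, so that $b>0$.

\subsection{A truncated entropy}

Let $\chi(y)=\max\{y,-1/2\}$ and
\[
\mathcal G[v]=\im{G(x,v(x))}\,,\qquad G(x,z)=-\int_{B(x)}^z\chi\big(\zeta^{m-1}-1-r^2\big)\,d\zeta\,.
\]
Since $\chi(y)$ has the sign of $y$ and $|\chi(y)|\le|y|$, we have $0\le\mathcal G\le\mathcal F$. Notice that $\mathcal G$ does not depend on $\alpha$. As in Lemma~\ref{Lem:F}, along \eqref{FP} we have $\mathcal G\to0$ and
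\begin{equation}\label{dG}
-\frac d{dt}\,\mathcal G[v]=\int_{\{Q>-1/2\}}v\,|\D Q|^2\,d\mu\le\im{\frac{v^m\,|\D Q|^2}{\frac12+r^2}}\,,
\end{equation}
because $v=v^m/P$ and $P>\frac12+r^2$ on $\{Q>-1/2\}$. In spite of the truncation, $\mathcal G$ still controls the distance to $g$.

\begin{lemma}\label{Lem:D}
For any $w\in\mathcal H$,
\[
\mathcal D[w]\le\delta[w]+8\,p\im{g^{2p-1}\,(g-w)}\le\delta[w]+8\,(2p-1)\,q\,\mathcal G[v]\,.
\]
\end{lemma}
\begin{proof}
A direct computation shows that $-\,2\,(p-1)^2\,\LL g+(p+1)\,b\,g^p=8\,p\,g^{2p-1}$. Testing this equation with $w-g$, we obtain
\begin{multline*}
\delta[w]+8\,p\im{g^{2p-1}\,(g-w)}\\
=(p-1)^2\,\|\D w-\D g\|_2^2+b\im{\big(w^{p+1}-g^{p+1}-(p+1)\,g^p\,(w-g)\big)}\,.
\end{multline*}
The last integrand is at least $|w-g|^{p+1}$, which proves the first inequality.

For $a\in(0,1)$ and $z\ge0$, let $\phi_a(z)=1-z+\frac{z-z^a}{1-a}$. It is nondecreasing in $a$, by convexity of $a\mapsto z^a$. If $\zeta=B\,z$, then
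\[
-\,\chi\big(\zeta^{m-1}-1-r^2\big)=\min\big\{\tfrac12,(1+r^2)\,(1-z^{m-1})\big\}\,.
\]
This quantity has the sign of $1-z^{m-1}$ and at least half of its absolute value. After integration, we find $G(x,v)\ge\frac1{2q}\,B\,\phi_m(v/B)$. Since $m>\frac1{2p}$, the mass constraint gives
\[
2\,q\,\mathcal G[v]\ge\im{B\,\phi_{1/(2p)}(v/B)}=\frac{2\,p}{2p-1}\im{g^{2p-1}\,(g-w)}\,.\qedhere
\]
\end{proof}

\subsection{Inside the symmetry range}

\noindent{\bf Proof of Theorem~\ref{Thm2}, part (a).} We apply Lemma~\ref{Lem:K} with $\varepsilon=\varepsilon_0$, so that $2\,\eta-\varepsilon\,\lambda\ge\eta$. By the Cauchy-Schwarz inequality,
\[
\frac{(\partial_rQ)^2}{r^2}=\Big(\mathsf t-\frac{\mathsf h}{n-1}\Big)^2\le\Big(\frac4{(n-1)\,b}+\frac1{(n-1)^2\,\varepsilon_0}\Big)\Big(\frac{(n-1)\,b}4\,\mathsf t^2+\varepsilon_0\,\mathsf h^2\Big)\,.
\]
Together with \eqref{K0}, this gives the Hardy type estimate
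\begin{equation}\label{Hardy}
\mathcal R[v]\ge\mathsf c\im{\frac{v^m\,|\D Q|^2}{r^2}}\,.
\end{equation}
By \eqref{dG}, we get $-\frac d{dt}\,\mathcal G\le\mathcal R/\mathsf c$. Integrating in time and using \eqref{repr}, we obtain
\begin{equation}\label{Gdelta}
\mathcal G[v]\le\frac q{2\,\mathsf c}\;\delta[v]
\end{equation}
for any $v\in\mathcal X_0$. This inequality extends to $\mathcal H$ by Lemma~\ref{Lem:density} and Fatou's lemma. We conclude with Lemma~\ref{Lem:D}.\hfill$\square$

\begin{remark}
Estimate \eqref{Hardy} also improves the decay rate from the initial time on. Assume that $v_0\in\mathcal X$ and $v_0^{m-1}\ge\Theta\,(1+r^2)$ for some $\Theta\in(0,1]$. The barriers give $P\ge\Theta\,r^2$ for all times, hence $\mathcal R\ge\mathsf c\,\Theta\,\mathcal I$. By \eqref{dI}, $e^{(4+2\,\mathsf c\,\Theta/q)\,t}\,\mathcal I[v(t)]$ is nonincreasing.
\end{remark}

\subsection{At the threshold}

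\noindent{\bf Proof of Theorem~\ref{Thm2}, part (b).} Here $\eta=0$, and $q\ge2$ because $p\le3$. We denote by $C$ and $C_1$ constants that depend only on $d$, $n$ and $p$. Each of them can be computed, since no compactness argument enters their derivation.

Let $v_0\in\mathcal X_0$ with $\delta_0:=\delta[v_0]<2$. Along the flow we have $\delta\le\delta_0$, so that $\mathsf I$ and $\mathsf E$ are bounded by $C$. Lemma~\ref{Lem:K} with $\varepsilon=0$ gives
\[
\mathcal N:=\im{v^m\,\frac{|\nabla P|^4}{r^4\,P^2}}\le C\,\mathcal R\,.
\]

\smallskip\noindent\emph{Step 1: a static bound on $\mathcal G$.} Let $\mathcal A=\im{v\,r^{-2}\,|\nabla P|^2}$ be the angular part of $\mathsf I$. We have $\mathcal A\le\mathsf I\le C$ and $\mathcal A\le\sqrt{\mathcal N\,\mathsf E}\le C\sqrt{\mathcal R}$. The deficit corresponding to $\alpha=\FS/\sqrt2$ is $\delta+\mathcal A$, and \eqref{Gdelta} applies to it. Therefore
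\begin{equation}\label{static}
\mathcal G\le C\quad\mbox{and}\quad\mathcal G\le C_1\big(\delta_0+\sqrt{\mathcal R}\big)\,.
\end{equation}

\smallskip\noindent\emph{Step 2: a bound on the dissipation of $\mathcal G$.} By the Cauchy-Schwarz and H\"older inequalities, and because $q\ge2$,
\[
\mathcal A':=\im{\frac{v^m\,|\nabla P|^2}{r^2\,(1+r^2)}}\le\Big(\mathcal N\im{\frac{P^{2-q}}{(1+r^2)^2}}\Big)^{1/2}\le\Big(\mathcal N\,\mathsf E[v]^{1-\frac2q}\,\mathsf E[B]^{\frac2q}\Big)^{1/2}\le C\sqrt{\mathcal R}\,.
\]
On the sphere of radius $r$, we now apply Lemma~\ref{Lem:K} with $\varepsilon=\vartheta_0\,r^2/(1+r^2)$. With \eqref{K0}, this gives
\[
\im{v^m\,\frac{r^2}{1+r^2}\,\big(\mathsf t^2+\mathsf h^2\big)}\le C\,(\mathcal R+\mathcal A')\,.
\]
Since $\partial_rQ=r\,\big(\mathsf t-\frac{\mathsf h}{n-1}\big)$, we deduce from \eqref{dG} that
\begin{equation}\label{dG2}
-\frac d{dt}\,\mathcal G\le C\,\big(\mathcal R+\sqrt{\mathcal R}\big)\,.
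\end{equation}

\smallskip\noindent\emph{Step 3: integration.} Let $y=(\mathcal G-C_1\,\delta_0)_+$. By \eqref{static}, we have $y\le C\min\{1,\sqrt{\mathcal R}\}$. Then \eqref{dG2} gives $-\,(y^2)'\le C\,\mathcal R$, and \eqref{repr} gives $y(0)^2\le C\,\delta_0$. Hence $\mathcal G[v_0]\le C\sqrt{\delta_0}$.

By Lemmas~\ref{Lem:D} and~\ref{Lem:density}, it follows that $\mathcal D\le C\sqrt\delta$ for any $w\in\mathcal H$ such that $\delta\le1$. If $\delta\ge1$, the first inequality of Lemma~\ref{Lem:D} gives $\mathcal D\le\delta+8\,p\im B\le C\,\delta$.\hfill$\square$

\begin{remark}
For the functions of Lemma~\ref{Lem:lin}, $\mathcal D$ is of order $\epsilon^2$, uniformly for $\nu$ close to $1$. If $\nu=1$, then $\delta=O(\epsilon^4)$, so the square in (b) cannot be replaced by a smaller power. If $\nu>1$ is close to $1$, the best constant in (a) is $O(\nu-1)=O(\eta)$, which is the order of $\mathsf c$. The power $1$ in (a) is optimal as well, because both sides are quadratic under smooth, compactly supported perturbations of $g$ normalized to have the same mass.
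\end{remark}

\section{The order of the phase transition}\label{Sec:PT}

\noindent{\bf Proof of Corollary~\ref{Cor}.} Let $\delta_{\rm FS}$, $\mathcal D_{\rm FS}$ and $\mathcal A_{\rm FS}$ be the deficit, the distance and the angular part of $\mathsf I$ for $\alpha=\FS$. For $\alpha>\FS$, since $g$ is radial, we have
\[
\delta=\delta_{\rm FS}-\tau\,\mathcal A_{\rm FS}\,,\qquad\mathcal A_{\rm FS}\le\mathcal D_{\rm FS}\,,\qquad\mathcal D\le\mathcal D_{\rm FS}\,.
\]
Theorem~\ref{Thm2}(b) then gives
\[
\delta\ge\mathcal C\min\big\{\mathcal D_{\rm FS},\mathcal D_{\rm FS}^2\big\}-\tau\,\mathcal D_{\rm FS}\,.
\]
Assume that $\tau<\mathcal C$. The right-hand side is at least $-\tau^2/(4\,\mathcal C)$, and it is positive if $\mathcal D_{\rm FS}>\tau/\mathcal C$. This proves the lower bound on $\inf\delta$ and the estimate on $\mathcal D$.

For the upper bound, we use the functions $v_\epsilon$ of Lemma~\ref{Lem:lin} with $\nu=1$. For small $\epsilon$, they satisfy $\delta_{\rm FS}\le c_1\,\epsilon^4$ and $\mathcal A_{\rm FS}\ge c_2\,\epsilon^2$ with $c_1$, $c_2>0$. The choice $\epsilon^2=c_2\,\tau/(2\,c_1)$ gives $\delta\le-\,c_2^2\,\tau^2/(4\,c_1)$.\hfill$\square$

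\medskip By \eqref{AMGM}, the infimum of $\delta$ determines the optimal constant in \eqref{CKN}. This constant therefore departs from its radial value quadratically in $\alpha-\FS$, and the normalized optimal functions converge to $g$ as $\alpha\to\FS$. The first order transitions found on the sphere in \cite{BD} for small interpolation exponents do not occur in the family considered here.

\end{document}
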